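\documentclass[12pt]{amsart}
\usepackage{enumerate, amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks, bookmarksdepth=2, colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{eucal}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newenvironment{remark}{\begin{rmk}\pushQED{\qed}}{\popQED\end{rmk}}
\newtheorem{eg}[equation]{Example}
\newenvironment{example}{\begin{eg}\pushQED{\qed}}{\popQED\end{eg}}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bI}{\mathbf{I}}
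\newcommand{\bM}{\mathbf{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\tr}{tr}

\title[Frobenius series via Hilbert schemes]{Frobenius series of symmetric ideals and modules\\ via Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
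Consider a homogeneous ideal of $K[x_{i,j} \mid 1 \le i \le r,\ j \ge 1]$ that is preserved by permutations of the second index. The Hilbert series of its truncations are known to have a rational generating function. We prove a rationality theorem for the graded symmetric group characters of the truncations, valid for all finitely generated equivariant modules and over any field. This solves a problem of Krone--Leykin--Snowden, and gives a necessary and sufficient condition for all the isotypic Hilbert series of Breloer--Riener to be rational. The proof expresses an arbitrary module in terms of tautological bundles on Hilbert schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Fix a field $K$ and an integer $r \ge 1$. Put $R_n=K[x_{i,j} \mid 1 \le i \le r,\ 1 \le j \le n]$ and $R=\bigcup_n R_n$, and let $S_\infty=\bigcup_n S_n$ permute the second index. For a homogeneous $S_\infty$-stable ideal $I \subset R$, write $I_n=I \cap R_n$. Nagel--R\"omer \cite{NR1} showed that $\sum_n H_{I_n}(t)s^n$ is a rational function, Krone--Leykin--Snowden \cite{KLS} found a short proof based on regular languages, and Nagel \cite{Nagel} extended the theorem to modules. All three proofs pass to initial ideals or modules. This keeps the dimensions of the graded pieces of $I_n$ but loses the action of $S_n$. Here we determine the form of the characters.

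The rings $R_n$ make up an FI-algebra $\bR$, and we work with finitely generated graded $\bR$-modules $M=(M(n))_{n \ge 0}$ (see \S \ref{s:background}). The reader may keep in mind $M(n)=I_n$ or $M(n)=R_n/I_n$. Let $\Lambda=\bQ[p_k]$ be the ring of symmetric functions, and let $\Fr(V) \in \Lambda$ be the Frobenius characteristic of a representation $V$ of $S_n$. In positive characteristic we use Brauer characters, and $k$ runs only over the positive integers that are non-zero in $K$. The {\bf Frobenius series} of $M$ is
\begin{displaymath}
F_M=\sum_{n,d} \Fr(M(n)_d)\, t^d.
\end{displaymath}

Let $\cH$ be the set of Hilbert series of the quotients of $A=K[x_1,\ldots,x_r]$ by homogeneous ideals, including the series $0$. For $h \in \bQ[[t]]$ and $a,b \ge 1$, put
\begin{displaymath}
\Exp(h)=\exp \bigg( \sum_k h(t^k) \frac{p_k}{k} \bigg), \qquad
\theta_{a,b}=\sum_k \frac{k^{a-1} t^{bk}}{(1-t^k)^r}\, p_k.
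\end{displaymath}
Let $\Pi \subset \bQ(t)$ be the ring obtained from $\bQ[t]$ by inverting $t$ and all $1-t^j$ with $j \ge 1$. Let $\Omega \subset \Lambda((t))$ be the ring of polynomials over $\Pi$ in the $p_k$ and the $\theta_{a,b}$. Our main result is the following.

\begin{theorem} \label{mainthm}
Let $M$ be a finitely generated graded $\bR$-module. There are unique elements $f_h \in \Omega$, all but finitely many equal to zero, such that
\begin{displaymath}
F_M=\sum_{h \in \cH} f_h \Exp(h).
\end{displaymath}
If $r=1$ then each $f_h$ is a polynomial over $\Pi$ in the $p_k$ alone.
\end{theorem}

Setting $p_k=0$ for $k>1$ recovers the rationality of $\sum_n H_{M(n)}(t)s^n$. The full theorem implies that a single finite weighted automaton computes every character value of every $M(n)$, by reading the cycle type:

\begin{corollary} \label{cor:automaton}
There are square matrices $\sX$ and $\sY$, a row vector $\mathbf{u}$, and a column vector $\mathbf{v}$, all over $\bQ(t)$, with the following property. If $n \ge 1$ and $\sigma \in S_n$ has cycle lengths $k_1,\ldots,k_\ell$, all non-zero in $K$, then
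\begin{displaymath}
\sum_d \tr(\sigma \mid M(n)_d)\, t^d=\frac{\mathbf{u}\, \sX^{k_1} \sY \sX^{k_2} \sY \cdots \sY \sX^{k_\ell}\, \mathbf{v}}{(1-t^{k_1})^r \cdots (1-t^{k_\ell})^r}.
\end{displaymath}
\end{corollary}

Now let $M$ be a graded $R$-module with a compatible action of $S_\infty$. Assume that $M$ is generated by finitely many orbits, and that it is {\bf smooth}: each element is fixed by the pointwise stabilizer of some finite set. In \cite[\S 6]{KLS} it is proposed that the right Hilbert series for $M$ is
\begin{displaymath}
H_M=\sum_d [M_d]\, t^d,
\end{displaymath}
with $[M_d]$ taken in the Grothendieck group of finitely generated smooth representations of $S_\infty$. Finding a rationality theorem for $H_M$ is posed there as an open problem. We embed this Grothendieck group in $\Lambda$ by means of induced representations (see \S \ref{ss:FI}), and prove:

\begin{theorem} \label{thm:stable}
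The series $H_M$ is a finite sum $\sum_{h} f_h \Exp(h-1)$ with $h \in \cH \setminus \{0\}$ and $f_h \in \Omega$. If $r=1$ then the $f_h$ are polynomials over $\Pi$ in the $p_k$ alone.
\end{theorem}

For our last result, suppose $K$ has characteristic $0$. Given a partition $\lambda$, the multiplicity of the Specht module of shape $(n-|\lambda|,\lambda)$ in $(R_n/I_n)_d$ is independent of $n$ once $n$ is large. Let $H^\lambda_{R/I}(t)$ be the generating function of these stable multiplicities. These series were introduced by Breloer--Riener \cite{BR}. They proved rationality when $r=1$ and $I$ contains a polynomial having a monomial whose support does not contain the support of any of its other monomials. We remove this hypothesis and treat every $r$:

\begin{theorem} \label{thm:isotypic}
Suppose $K$ has characteristic $0$, and let $I \ne R$ be a homogeneous $S_\infty$-stable ideal. The following are equivalent:
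\begin{enumerate}[\rm (a)]
\item The Krull dimension of $R_n/I_n$ is bounded as $n \to \infty$.
\item The series $H^\lambda_{R/I}(t)$ is rational for every $\lambda$.
\item The series $H^{\emptyset}_{R/I}(t)$, which counts invariants, is rational.
\end{enumerate}
When $r=1$, these conditions hold for every non-zero $I$.
\end{theorem}

\begin{remark}
Every $h \in \cH$ is needed in Theorem~\ref{mainthm}, and the series $\theta_{a,b}$ cannot be left out when $r=2$ (Examples~\ref{ex:tensor} and~\ref{ex:segre}). Corollary~\ref{cor:span} identifies the $\Pi$-span of all Frobenius series exactly. One cannot ask for $H_M$ to be a quotient of two elements of $\Lambda[t]$: for $r=1$ and $M=R/(x_{1,1}^2,x_{1,2}^2,\ldots)$ we have $H_M=\Exp(t)$, whose coefficients generate $\Lambda$.
\end{remark}

\begin{remark}
The closest precedent for Theorem~\ref{mainthm} is the rationality theorem of Sam--Snowden \cite{SS2} for enhanced Hilbert series, and we use the word ``rationality'' in their sense. They treat twisted commutative algebras with finitely many generators, all of width one, in characteristic $0$. The algebra $\bR$ is generated by the infinite dimensional space $A$, and so lies outside their setting. For $r=1$, Nagpal--Snowden--Yu \cite{NSY} have determined the Grothendieck group of (ungraded) equivariant modules killed by a fixed power of every variable. Theorem~\ref{thm:groth} below gives generators for the graded Grothendieck group, with coefficients in $\Pi$, for all $r$ and with no nilpotence assumption.
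\end{remark}

\begin{remark}
By \cite{NR1,Nagel}, the denominator of $\sum_n H_{M(n)}(t)s^n$ is a power of $1-t$ times factors $(1-t)^c-sf(t)$ with $f(0)=1$ and $f(1)>0$. Corollary~\ref{cor:ordinary} shows that, for $\bR$-modules, the ratios $f(t)/(1-t)^c$ that actually arise are the non-zero elements of $\cH$. The papers \cite{NR1,KLS,Nagel} also cover objects that are only stable under increasing maps. These have no characters, and our results do not apply to them.
\end{remark}

\subsection{Overview of proof}

Let $Z$ be a subvariety of a Hilbert scheme of homogeneous ideals of $A$, with universal quotient $\cQ$. The groups $H^i(Z,\cQ^{\otimes n})$ form finitely generated $\bR$-modules, and Riemann--Roch computes the alternating sum of their Frobenius series. The main task is to show that these alternating sums account for all modules. The statement is modeled on \cite[Theorem~6.19]{SS1}, where Grassmannians play the role of the Hilbert schemes.

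As in the strategy laid out in \cite{NSY}, we work one prime ideal at a time, modulo torsion. Our notion of prime, however, refers to the product of polynomials in \emph{disjoint} sets of columns. For this notion, each prime quotient of $\bR$ becomes a tensor algebra over a graded field $L$ once certain fractions are adjoined. If $L$ has an element of degree $j>0$ then $1-t^j$ kills every class modulo torsion, and the prime can be ignored. Otherwise $L$ is the function field of some $Z$ as above. In that case, Cramer's rule and a shift reduce all modules over the tensor algebra to induced ones, which extend over $Z$.

\subsection{Outline}

We set up $\bR$-modules and state the results we quote in \S \ref{s:background}. The modules attached to Hilbert schemes are studied in \S \ref{s:taut}, and prime ideals in \S \ref{s:prime}. Theorem~\ref{mainthm} is proved in \S \ref{s:general}. We deduce Corollary~\ref{cor:automaton} in \S \ref{s:automaton}, and Theorems~\ref{thm:stable} and~\ref{thm:isotypic} in \S \ref{s:stable}.

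\subsection{Notation}

We put $[n]=\{1,\ldots,n\}$. Unadorned tensor products are over $K$. A permutation $\sigma$ is {\bf regular} if its cycle lengths $k_1,\ldots,k_\ell$ are non-zero in $K$. We then put $p_\sigma=p_{k_1} \cdots p_{k_\ell}$, and write $\tr(\sigma \mid V) \in \bZ$ for the ordinary or Brauer character of a finite dimensional representation $V$ of $S_n$. Thus $\Fr(V)=\frac{1}{n!}\sum_\sigma \tr(\sigma \mid V)p_\sigma$, summed over regular $\sigma$. This element determines the composition factors of $V$, and such elements span $\Lambda$. Frobenius series lie in $\widehat{\Lambda}((t))$, where $\widehat{\Lambda}$ is the ring of all formal power series in the $p_k$. The set $\cH$ does not depend on $K$, since each of its elements comes from a monomial ideal.

\section{Background on FI-modules and Hilbert schemes} \label{s:background}

\subsection{Modules over \texorpdfstring{$\bR$}{R}}

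For a finite set $S$, let $R_S=A^{\otimes S}$ be the polynomial ring in the $x_{i,j}$ with $j \in S$. A {\bf sequence} $M$ assigns to each finite set $S$ a $\bZ$-graded $R_S$-module $M(S)$, functorially with respect to bijections. Elements of $M(S)$ have {\bf width} $|S|$, while ``degree'' and ``homogeneous'' refer to the $\bZ$-grading. We write $M(n)$ for $M([n])$. Since $R_{U \sqcup X}=R_U \otimes R_X$, the formula
\begin{displaymath}
(M \otimes N)(S)=\bigoplus_{S=U \sqcup X} M(U) \otimes N(X)
\end{displaymath}
defines an exact symmetric tensor product on sequences. The formula for induced characters gives $F_{M \otimes N}=F_MF_N$ whenever $F_M$ and $F_N$ are defined.

The sequence $\bR \colon S \mapsto R_S$ is a commutative algebra for this tensor product. An {\bf $\bR$-module} is thus a sequence $M$ with natural, unital, associative, $R_{U \sqcup S}$-linear maps
\begin{displaymath}
R_U \otimes M(S) \to M(U \sqcup S), \qquad a \otimes m \mapsto a*m,
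\end{displaymath}
that preserve degree. This is the same as a graded FI-module over the FI-algebra $\bR$ in the sense of \cite{NR2}: the transition map for $S \subset U \sqcup S$ is the product with $1 \in R_U$. An {\bf ideal} is a submodule of $\bR$. We need the following generalization of Cohen's theorem \cite{Cohen}.

\begin{theorem}[{\cite[\S 6]{NR2}}] \label{thm:noeth}
Let $B$ be a commutative noetherian $K$-algebra, placed in degree $0$. Every submodule of a finitely generated $(B \otimes \bR)$-module is finitely generated.
\end{theorem}

The product $*$ is only formed between elements on disjoint sets, and we relabel the sets when necessary. It is commutative as long as labels are retained. However, if $a,b \in R_U$ and primes denote copies on a disjoint copy $U'$ of $U$, then $a*b'$ and $a'*b$ are usually different.

The {\bf annihilator} $\Ann(M)$ is the ideal of all $a$ with $a*M=0$. A module over $\bR/\fa$ is an $\bR$-module $M$ with $\fa*M=0$; this does not require $\fa(S)$ to kill the $R_S$-module $M(S)$. If $a*m=0$ then $a$ kills all products, relabelings, and $R_S$-multiples of $m$.

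For a finite dimensional representation $V$ of $S_d$ over $K$, let $V^\sharp$ be the sequence equal to $R_d \otimes V$ on $[d]$ and to zero in other widths. The functor $- \otimes V^\sharp$ is exact, preserves finite generation, and does not decrease annihilators. A {\bf free} module is a sum of degree shifts of the modules $\bR \otimes K[S_d]^\sharp$. Counting fixed monomials shows that
\begin{equation} \label{eq:sharp}
F_{V^\sharp}=\Fr(V) \big\vert_{p_k \mapsto p_k/(1-t^k)^r}.
\end{equation}

Finally, let $L$ be a commutative graded $K$-algebra and let $Q$ be the quotient of $L \otimes A$ by a homogeneous ideal. We write $\bT(Q)$ for the {\bf tensor algebra} $S \mapsto Q^{\otimes_L S}$. It is a quotient algebra of $L \otimes \bR$.

\subsection{FI-modules over a field} \label{ss:FI}

The material here is only used in \S \ref{s:stable}. For a finite dimensional representation $V$ of $S_d$, the {\bf induced} FI-module $P(V)$ is given by $n \mapsto \Ind_{S_d \times S_{n-d}}^{S_n}(V \boxtimes K)$. The direct limit $N(\infty)$ of an FI-module $N$ over $K$ is a smooth representation of $S_\infty$. We use two facts, both valid in any characteristic; see \cite[Theorem~A]{Nagpal} and the account in \cite[\S\S 2--3]{NSY}.
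\begin{enumerate}[(F1)]
\item If $N$ is finitely generated, there is a complex $0 \to N \to P^0 \to \cdots \to P^m \to 0$ that is exact in all large widths, where each $P^i$ has a finite filtration with induced quotients.
\item The classes $[P(V)(\infty)]$, with $V$ a simple representation of some $S_d$, are a basis of the Grothendieck group of finitely generated smooth representations of $S_\infty$.
\end{enumerate}
We embed this Grothendieck group in $\Lambda$ by $[P(V)(\infty)] \mapsto \Fr(V)$. Since $\sum_n \Fr(P(V)(n))=\Fr(V)\Exp(1)$, fact (F1) gives
\begin{equation} \label{eq:FI}
\sum_{n \ge 0} \Fr(N(n))-[N(\infty)] \Exp(1) \in \Lambda
\end{equation}
for every finitely generated FI-module $N$.

\subsection{Hilbert schemes}

Let $h=\sum h_dt^d \in \cH$. Consider the functor sending a commutative $K$-algebra $B$ to the set of homogeneous ideals $J \subset B \otimes A$ such that $((B \otimes A)/J)_d$ is locally free of rank $h_d$ for all $d$. By Haiman--Sturmfels \cite[Theorem~1.1, Corollary~1.2]{HS}, it is represented by a projective $K$-scheme $\Hilb^h$. If $r=1$ then each $A_d$ is one dimensional, and so $\Hilb^h=\Spec(K)$.

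Subvarieties of $\Hilb^h$ may be singular, so we use Riemann--Roch in the following form \cite[Corollary~18.3.1]{Fulton}. For a projective $K$-scheme $Z$ there is a class $\Td(Z)$ in the rational Chow group such that $\chi(Z,\xi)=\int_Z \ch(\xi) \cap \Td(Z)$ for all $\xi$ in the Grothendieck ring of vector bundles. Recall that the Adams operation $\psi^k$ on this ring is additive, commutes with pullback, sends a line bundle to its $k$th power, and satisfies $\ch_a(\psi^k\xi)=k^a\ch_a(\xi)$.

\section{Tautological modules} \label{s:taut}

By a {\bf family} we mean an integral closed subscheme $Z$ of some $\Hilb^h$. We write $h_Z=h$, and let $\cQ=\bigoplus_d \cQ_d$ be the universal quotient of $\cO_Z \otimes A$. Let $\cT_Z=\bT(\cQ)$, so that $\cT_Z(n)$ is the $n$th tensor power of $\cQ$ over $\cO_Z$. Each $\cT_Z(n)_d$ is a vector bundle, and each $H^i(Z,\cT_Z)$ is an $\bR$-module. These modules are annihilated by the ideal
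\begin{displaymath}
\fp_Z=\ker(\bR \to H^0(Z,\cT_Z)).
\end{displaymath}

\begin{proposition} \label{prop:finite}
The $\bR$-modules $H^i(Z,\cT_Z)$ are finitely generated.
\end{proposition}

\begin{proof}
We imitate Serre's proof of the finiteness of coherent cohomology. Fix a finite affine cover of $Z$. Say that a quasi-coherent sheaf $\cM$ of $(\cO_Z \otimes \bR)$-modules has finite type if it is finitely generated on each member of the cover. We prove by descending induction on $i$ that $H^i(Z,\cM)$ is finitely generated for all such $\cM$. It vanishes for $i>\dim Z$.

The sheaves $\cM(n)_d$ are coherent, and finitely many of them generate $\cM$. Each is a quotient of a finite sum of line bundles, since $Z$ is projective. We therefore have an exact sequence $0 \to \cN \to \cP \to \cM \to 0$, where $\cP$ is a finite sum of sheaves $\cL \otimes P$, with $\cL$ a line bundle and $P$ a finitely generated free $\bR$-module. By Theorem~\ref{thm:noeth}, $\cN$ has finite type. In the exact sequence
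\begin{displaymath}
H^i(Z,\cP) \to H^i(Z,\cM) \to H^{i+1}(Z,\cN),
\end{displaymath}
the left term is finitely generated because $H^i(Z,\cL \otimes P)=H^i(Z,\cL) \otimes P$, and the right term is finitely generated by induction. Theorem~\ref{thm:noeth} gives the same for the middle term.
\end{proof}

We now compute the series $F_Z=\sum_i (-1)^i F_{H^i(Z,\cT_Z)}$. Put $q_k=\sum_d \psi^k[\cQ_d]\, t^{kd}$. The next lemma is a version of Atiyah's description of Adams operations by cyclic permutations \cite{Atiyah}.

\begin{lemma} \label{lem:trace}
If $\sigma \in S_n$ is regular, with cycle lengths $k_1,\ldots,k_\ell$, then
\begin{displaymath}
\sum_{i,d} (-1)^i \tr(\sigma \mid H^i(Z,\cT_Z(n)_d))\, t^d=\chi(Z,q_{k_1} \cdots q_{k_\ell}).
\end{displaymath}
\end{lemma}

\begin{proof}
Fix $e$ and work modulo $t^{e+1}$. We may then replace $\cQ$ by the graded bundle $\cQ_0 \oplus \cdots \oplus \cQ_e$. Pulling back to a flag bundle changes neither side, so we may assume that $\cQ$ has a filtration by graded subbundles whose quotients are line bundles $\cL_\alpha$, placed in degrees $d_\alpha$. The tensor product filtration on $\cQ^{\otimes n}$ is $S_n$-stable, and its associated graded is $(\bigoplus_\alpha \cL_\alpha)^{\otimes n}$. By additivity, we may assume $\cQ=\bigoplus_\alpha \cL_\alpha$.

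Now $\sigma$ permutes the summands $\cL_{\alpha_1} \otimes \cdots \otimes \cL_{\alpha_n}$. An orbit with more than one element contributes representations induced from a proper subgroup of $\langle \sigma \rangle$, and their characters vanish at $\sigma$. A summand is fixed exactly when $j \mapsto \alpha_j$ is constant on cycles, and then $\sigma$ acts on it as the identity. The left side therefore equals the Euler characteristic of $\prod_{j=1}^\ell \sum_\alpha [\cL_\alpha]^{k_j}t^{k_jd_\alpha}=q_{k_1} \cdots q_{k_\ell}$.
\end{proof}

\begin{theorem} \label{thm:taut}
We have $F_Z=g_Z\Exp(h_Z)$, where $g_Z$ is a polynomial over $\bQ$ in the $\theta_{a,b}$. If $h_Z$ is a polynomial, then $g_Z$ is also a polynomial over $\bQ$ in the series $\sum_k k^{a-1}t^{bk}p_k$ with $a,b \ge 1$. If $r=1$ then $g_Z=1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:trace} and the exponential formula, $F_Z=\chi(Z,\exp(\sum_k q_kp_k/k))$. For $a \ge 1$, put $u_a(t)=\sum_d \ch_a(\cQ_d)t^d$. Then $\ch(q_k)=h_Z(t^k)+\sum_{a \ge 1} k^au_a(t^k)$, and Riemann--Roch gives $F_Z=g_Z\Exp(h_Z)$ with
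\begin{equation} \label{eq:RR}
g_Z=\int_Z \exp \bigg( \sum_{a=1}^{\dim Z} \sum_k k^{a-1}u_a(t^k)\,p_k \bigg) \cap \Td(Z).
\end{equation}

The Koszul homology of $\cQ$ with respect to $x_1,\ldots,x_r$ is a coherent $(\cO_Z \otimes A)$-module killed by the $x_i$, and so vanishes in large degrees. Hence $\sum_i (-1)^i\binom{r}{i}[\cQ_{d-i}]=0$ for $d \gg 0$, which says that $(1-t)^ru_a(t)$ is a polynomial. It has no constant term, as $\cQ_0$ is $\cO_Z$ or $0$. Thus the argument of the exponential in \eqref{eq:RR} is a finite linear combination of the $\theta_{a,b}$, whose coefficients are characteristic classes of positive codimension. A product of more than $\dim Z$ such classes vanishes, and the first statement follows. If $h_Z$ is a polynomial then so is each $u_a(t)$, and the same reasoning gives the second statement. If $r=1$ then $Z=\Spec(K)$.
\end{proof}

\section{Prime ideals} \label{s:prime}

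An ideal $\fp \ne \bR$ is {\bf prime} if $a*b \in \fp$ implies $a \in \fp$ or $b \in \fp$. It is enough to test this for homogeneous $a$ and $b$. The rings $R_n/\fp(n)$ need not be domains, or even reduced: the kernel of $\bR \to \bT(A/J)$ is prime for every homogeneous ideal $J$. We show that, after an extension of scalars, all primes are obtained in this way. Kummer--Riener \cite{KR} prove a statement of this kind for $S_\infty$-stable ideals that are prime in the usual sense. For $r=1$, a related class of equivariant primes is classified in \cite{NS}.

A {\bf graded field} is a non-zero commutative $\bZ$-graded ring whose non-zero homogeneous elements are units. Every graded module over it has a homogeneous basis. Fix a prime $\fp$, and put $C=\bR/\fp$.

\begin{proposition} \label{prop:centroid}
There is a graded field $L \supset K$ and a graded quotient $Q$ of $L \otimes A$ such that $E=\bT(Q)$ has the following properties.
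\begin{enumerate}[\rm (a)]
\item The kernel of $\bR \to E$ is $\fp$. Thus $C \subset E$, and $C$ spans $E$ over $L$.
\item Given $\lambda_1,\ldots,\lambda_m \in L$, there is a non-zero homogeneous $b \in C$ with $\lambda_ib \in C$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We adapt Martindale's construction of the extended centroid of a prime ring, and his argument for linear dependence over it \cite{Martindale}.

\emph{Step 1: fractions.} A fraction on a finite set $S$ consists of an auxiliary finite set $U$ disjoint from $S$, a non-zero homogeneous $b \in C(U)$, and an element $u \in C(U \sqcup S)$, such that
\begin{equation} \label{eq:fraction}
u*b'=u'*b \quad \text{in } C(U \sqcup U' \sqcup S).
\end{equation}
Here a prime replaces $U$ by a new copy $U'$ and leaves $S$ alone. Whenever two fractions appear together, we first make their auxiliary sets disjoint from each other and from all other sets involved. Call $(u,b)$ and $(v,c)$ equivalent if $u*c=v*b$. This relation is symmetric, and \eqref{eq:fraction} says that it is reflexive. It is also transitive: if $u*c=v*b$ and $v*e=w*c$, then $u*e*c=v*e*b=w*b*c$, and $c$ can be cancelled because $\fp$ is prime. Write $u/b$ for the class of $(u,b)$, and $D(S)$ for the set of classes. Define
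\begin{displaymath}
\frac{u}{b}+\frac{v}{c}=\frac{u*c+v*b}{b*c}, \qquad \frac{u}{b}*\frac{v}{c}=\frac{u*v}{b*c},
\end{displaymath}
where the two fractions are on the same set in the first formula and on disjoint sets in the second. Applying \eqref{eq:fraction} to $(u,b)$ and $(v,c)$ shows that the right sides are fractions, and the usual computation shows that they depend only on the classes. Let $R_S$, and bijections of $S$, act on numerators.

Condition \eqref{eq:fraction} gives $(u*c)/(b*c)=u/b$ for all non-zero homogeneous $c \in C$, so finitely many classes can always be written over one denominator. For a fixed $b$, the elements $u$ satisfying \eqref{eq:fraction} form a graded $R_S$-submodule of $C(U \sqcup S)$. On this submodule the map $u \mapsto u/b$ is additive, since $u*b'+v'*b=(u+v)*b'$, and it is injective by cancellation. It follows that $D$ is a sequence, with $\deg(u/b)=\deg(u)-\deg(b)$, and a commutative algebra under $*$. It contains $C$ through $u \mapsto u/1$. A product of non-zero elements of $D$ is non-zero, and \eqref{eq:fraction} gives
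\begin{equation} \label{eq:clear}
b*(u/b)=u.
\end{equation}
Put $L=D(\emptyset)$. For $S=\emptyset$, condition \eqref{eq:fraction} is symmetric in $u$ and $b$. Thus a non-zero homogeneous element $u/b$ of $L$ has the inverse $b/u$, and $L$ is a graded field.

\emph{Step 2: the product $D(S) \otimes_L D(X) \to D(S \sqcup X)$ is injective.} Suppose not. Then there is a relation $\sum_{i=1}^m a_i*b_i=0$ with $m \ge 1$, where the $a_i \in D(S)$ are homogeneous and linearly independent over $L$, and the $b_i \in D(X)$ are homogeneous and non-zero. Choose such a relation with $m$ minimal, allowing $X$ to vary. After multiplying by a common denominator, which enlarges $X$, we may assume $b_i \in C(X)$. Let $b_i'$ be the copy of $b_i$ on a new copy $X'$ of $X$. Then $\sum_i a_i*b_i'=0$ as well, and so
\begin{displaymath}
\sum_{i=2}^m a_i*(b_i*b_1'-b_i'*b_1)=0.
\end{displaymath}
By minimality, $b_i*b_1'=b_i'*b_1$ for every $i$. Hence $\lambda_i=b_i/b_1$ is an element of $L$, and $b_i=\lambda_ib_1$ by \eqref{eq:clear}. The relation now reads $(\sum_i \lambda_ia_i)*b_1=0$, so that $\sum_i \lambda_ia_i=0$. Since $\lambda_1=1$, this contradicts linear independence.

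\emph{Step 3: conclusion.} Let $Q$ be the $L$-span of $C(1)$ in $D(1)$. It is a cyclic graded $(L \otimes A)$-module generated in degree $0$, and thus a graded quotient of $L \otimes A$. By Step~2 and induction on the width, the algebra homomorphism $\bT(Q) \to D$ is injective. The composites $\bR \to \bT(Q) \to D$ and $\bR \to C \to D$ agree in width one, and are therefore equal. This proves (a). For (b), take $b$ to be a common denominator and use \eqref{eq:clear}.
\end{proof}

\begin{proposition} \label{prop:family}
Suppose $L$ is concentrated in degree $0$. Then there is a family $Z$ with function field $L$ such that $\fp_Z=\fp$ and $E$ is the generic fiber of $\cT_Z$.
\end{proposition}

\begin{proof}
Here $L$ is a field, and $Q$ defines an $L$-point of some $\Hilb^h$. Let $Z$ be the closure of its image, with the reduced structure. Let $L' \subset L$ be the function field of $Z$, and let $E'$ be the generic fiber of $\cT_Z$, so that $E=L \otimes_{L'} E'$. The map $\bR \to E$ factors through $H^0(Z,\cT_Z) \subset E' \subset E$. Hence $\fp_Z=\fp$ and $C \subset E'$. Given $\lambda \in L$, Proposition~\ref{prop:centroid}(b) provides a non-zero vector $b \in E'$ with $\lambda b \in E'$, and this forces $\lambda \in L'$. Thus $L'=L$ and $E'=E$.
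\end{proof}

\section{General modules} \label{s:general}

The Grothendieck group of finitely generated $\bR$-modules is a $\bZ[t,t^{-1}]$-module, with $t$ raising degrees by one. Let $G$ be its extension of scalars to $\Pi$. For a family $Z$ and a finite dimensional representation $V$ of some $S_d$, Proposition~\ref{prop:finite} allows us to define
\begin{displaymath}
\gamma_{Z,V}=\sum_i (-1)^i[H^i(Z,\cT_Z) \otimes V^\sharp] \in G.
\end{displaymath}
We will show that these classes span $G$.

\subsection{Modules over a prime quotient}

Fix a prime $\fp$, and let $C$, $L$ and $E$ be as in \S \ref{s:prime}. Let $\overline{G}$ be the quotient of $G$ by the $\Pi$-span of the classes of modules whose annihilator strictly contains $\fp$.

A $C$-module is {\bf torsion} if each of its elements is killed, under $*$, by a non-zero homogeneous element of $C$. As $\fp$ is prime, torsion modules are closed under subquotients and extensions. A finitely generated torsion module is killed by a single non-zero homogeneous element, and so its class in $\overline{G}$ is zero.

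A {\bf lattice} in a $C$-module $N$ is a finitely generated submodule $N_0$ such that $N/N_0$ is torsion. If there is one, we put $\langle N \rangle=[N_0] \in \overline{G}$. This is independent of the choice, as one sees by comparing two lattices with their sum. For any submodule $N' \subset N$, the intersection $N_0 \cap N'$ is a lattice in $N'$ by Theorem~\ref{thm:noeth}, and the image of $N_0$ is a lattice in $N/N'$. Therefore
\begin{displaymath}
\langle N \rangle=\langle N' \rangle+\langle N/N' \rangle.
\end{displaymath}

\begin{lemma} \label{lem:lattice}
Every finitely generated $E$-module has a lattice. If $M$ is a finitely generated $C$-module then $[M]=\langle E \otimes_C M \rangle$ in $\overline{G}$.
\end{lemma}

\begin{proof}
Let $N$ be an $E$-module with finitely many homogeneous generators, and let $N_0$ be the $C$-submodule they generate. Then $N_0$ spans $N$ over $L$, and so $N/N_0$ is torsion by Proposition~\ref{prop:centroid}(b).

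In particular, the image of $M$ is a lattice in $E \otimes_C M$. It remains to show that the kernel of $M \to E \otimes_C M$ is torsion. Let $\fn$ be the kernel of the surjection $L \otimes C \to E$, so that $E \otimes_C M=(L \otimes M)/(\fn*M)$. If $m \in M(S)$ maps to zero, then $1 \otimes m=\sum_j g_j*m_j$ with $g_j \in \fn$ and $m_j \in M$. Choose a finite dimensional $K$-subspace $L' \subset L$ containing $1$ such that all $g_j$ lie in $L' \otimes C$. Choose a non-zero homogeneous $b \in C(U)$ with $L'b \subset C$. Consider the $K$-linear map
\begin{displaymath}
L' \otimes M(S) \to M(U \sqcup S), \qquad \lambda \otimes x \mapsto (\lambda b)*x.
\end{displaymath}
It takes $1 \otimes m$ to $b*m$. If $g_j=\sum_i \lambda_i \otimes c_i$, then it takes $g_j*m_j$ to $c*m_j$, where $c=\sum_i (\lambda_ib)*c_i \in C$. Computing in $E$, we find $c=b*\sum_i \lambda_ic_i=0$. Hence $b*m=0$.
\end{proof}

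\begin{lemma} \label{lem:periodic}
If $L$ is not concentrated in degree $0$, then $\langle N \rangle=0$ for every finitely generated $E$-module $N$.
\end{lemma}

\begin{proof}
The ring $L$ has a homogeneous unit of some degree $j>0$. Multiplication by it is a $C$-linear bijection $N \to N$ that raises degrees by $j$. Thus $(1-t^j)\langle N \rangle=0$, and $1-t^j$ is invertible in $\Pi$.
\end{proof}

For the rest of this subsection we assume that $L$ is concentrated in degree $0$. Let $W$ be a graded $(L \otimes R_d)$-module with a compatible action of $S_d$, regarded as a sequence concentrated in width $d$. Taking the tensor product of sequences over $L$ gives an $E$-module $E \otimes_L W$.

For an $E$-module $N$ and a finite set $X$, the {\bf shift} $\Sigma_XN$ is the $E$-module $S \mapsto N(X \sqcup S)$. We forget the action of $R_X$ here, so the shift is usually not finitely generated. Using shifts to lower the width of generators is a familiar technique for FI-modules \cite{Nagpal,LiYu}. The next lemma makes it available for $E$-modules.

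\begin{lemma} \label{lem:cramer}
Let $N$ be an $E$-module, put $W=N(d)$, and suppose that the product map $E \otimes_L W \to N$ is not injective. Then there are non-zero homogeneous elements $w \in W$ and $\delta \in E(X)$, for some $X$, such that $\delta*w$ lies in the submodule of $\Sigma_XN$ generated by the elements of width $d-1$. (For $d=0$ this submodule is zero.)
\end{lemma}

\begin{proof}
For a finite set $X$ disjoint from $[d]$, put
\begin{displaymath}
N^X=\sum_{y \in [d]} E(\{y\})*N \big( X \sqcup ([d] \setminus \{y\}) \big) \subset N(X \sqcup [d]).
\end{displaymath}
These subspaces are natural in $X$, and $E(X')*N^X \subset N^{X' \sqcup X}$. We must find $\delta$ and $w$ with $\delta*w \in N^X$.

Take a non-zero homogeneous element $z$ of the kernel, on some set $S$. It has a component $z_Y \in E(S \setminus Y) \otimes_L N(Y)$ for each $d$-element subset $Y \subset S$. After relabeling, we may assume that $S=U \sqcup [d]$ and $z_{[d]} \ne 0$. Write $z_{[d]}=\sum_{i=1}^m e_i \otimes w_i$, where the $e_i \in E(U)$ are homogeneous and linearly independent over $L$, and the $w_i \in W$ are homogeneous and non-zero. If $Y \ne [d]$ then some $y \in [d]$ lies outside $Y$. Since $E$ is generated in width one, the image of $z_Y$ then lies in $N^U$. As $z$ maps to zero, we obtain
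\begin{equation} \label{eq:relation}
\sum_{i=1}^m e_i*w_i \in N^U.
\end{equation}

Let $X=U_1 \sqcup \cdots \sqcup U_m$ be a union of $m$ copies of $U$, and let $e_i^{(j)}$ be the copy of $e_i$ on $U_j$. Put
\begin{displaymath}
\delta=\det(e_i^{(j)})=\sum_{\pi \in S_m} \operatorname{sgn}(\pi)\, e_{\pi(1)}^{(1)}* \cdots *e_{\pi(m)}^{(m)}.
\end{displaymath}
This element is homogeneous. It is non-zero, because $E(X)$ is the $m$th tensor power of $E(U)$ over $L$ and the $e_i$ are linearly independent. Let $\kappa_j \in E(X \setminus U_j)$ be the cofactor of the entry $e_1^{(j)}$. Then $\sum_j \kappa_j*e_i^{(j)}$ is $\delta$ for $i=1$ and zero for $i>1$. Hence
\begin{displaymath}
\delta*w_1=\sum_{j=1}^m \kappa_j*\bigg( \sum_{i=1}^m e_i^{(j)}*w_i \bigg),
\end{displaymath}
and this belongs to $N^X$ by \eqref{eq:relation}.
\end{proof}

\begin{proposition} \label{prop:generic}
If $N$ is a finitely generated $E$-module, then $\langle N \rangle$ lies in the $\Pi$-span $\Delta \subset \overline{G}$ of the classes $[C \otimes V^\sharp]$.
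\end{proposition}

\begin{proof}
First suppose that $N=E \otimes_L W$, with $W$ in width $d$ and finitely generated over $L \otimes R_d$. The class $\langle E \otimes_L W \rangle$ is additive in $W$. Any $W$ is a quotient of $R_d \otimes W'$ for some finite dimensional graded $S_d$-stable $L$-subspace $W' \subset W$. Iterating this and using the Hilbert syzygy theorem, we may assume that $W$ is free over $L \otimes R_d$. If $W_j$ is its lowest non-zero graded piece, then $R_d \otimes W_j \to W$ is injective, with free cokernel of smaller rank. So, up to a degree shift, we may assume that $W=R_d \otimes V'$ with $V'$ a simple $L[S_d]$-module. Every field is a splitting field for $S_d$ \cite[Theorem~11.5]{James}, so $V'=L \otimes V$ for a representation $V$ over $K$. Then $N=E \otimes V^\sharp$, in which $C \otimes V^\sharp$ is a lattice. Thus $\langle N \rangle \in \Delta$.

Now suppose the proposition is false. Let $d$ be minimal such that there is a counterexample $N$ generated by finitely many homogeneous elements of width at most $d$. The submodule generated by those of width less than $d$ has class in $\Delta$. Passing to the quotient, we may assume that $N$ is generated by $W=N(d)$. If the quotient of $N$ by the submodule generated by some non-zero homogeneous element of $W$ is again a counterexample, replace $N$ by that quotient. This can happen only finitely often, as $W$ is a noetherian $(L \otimes R_d)$-module. We may therefore assume that no such quotient is a counterexample.

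By the first paragraph, the surjection $E \otimes_L W \to N$ is not injective. Take $w$ and $\delta$ as in Lemma~\ref{lem:cramer}, and let $N' \subset N$ be the $E$-submodule generated by $w$. By our choice of $N$, we have $\langle N/N' \rangle \in \Delta$. The element $\delta*w$ lies in a submodule $N'' \subset \Sigma_XN$ generated by \emph{finitely many} homogeneous elements of width $d-1$. Thus $x \mapsto \delta*x$ defines an $E$-linear map $\phi \colon N' \to N''$, which raises degrees by $\deg \delta$. Its kernel is killed by $\delta$. By Proposition~\ref{prop:centroid}, some product $b*\delta$ is a non-zero homogeneous element of $C$, so the kernel is torsion. Therefore
\begin{displaymath}
t^{\deg \delta} \langle N' \rangle=\langle N'' \rangle-\langle N''/\phi(N') \rangle.
\end{displaymath}
Both modules on the right are finitely generated in width $d-1$, so their classes lie in $\Delta$ by the minimality of $d$. Hence $\langle N \rangle=\langle N' \rangle+\langle N/N' \rangle \in \Delta$, a contradiction.
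\end{proof}

\begin{proposition} \label{prop:cech}
Let $Z$ be the family of Proposition~\ref{prop:family}. Then $[C \otimes V^\sharp]=\gamma_{Z,V}$ in $\overline{G}$.
\end{proposition}

\begin{proof}
Cover $Z$ by finitely many non-empty affine open sets. As $Z$ is integral, each intersection $Z^\circ$ of these sets is non-empty, and $C \subset H^0(Z^\circ,\cT_Z) \subset E$. Thus the \v{C}ech complex of $\cT_Z$ contains the cochain complex of a simplex with coefficients in $C$, whose only cohomology is $C$ in degree $0$. The quotient complex is torsion, since $E/C$ is torsion. It follows that $H^0(Z,\cT_Z)/C$ is torsion, as is $H^i(Z,\cT_Z)$ for $i>0$. These modules are finitely generated by Proposition~\ref{prop:finite}, so their annihilators strictly contain $\fp$. This remains true after tensoring with $V^\sharp$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem} \label{thm:groth}
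Let $M$ be a finitely generated $\bR$-module. Then $[M] \in G$ is a $\Pi$-linear combination of classes $\gamma_{Z,V}$ with $\Ann(M) \subset \fp_Z$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:noeth}, we may assume the statement for all modules whose annihilator strictly contains $\fa=\Ann(M)$. If $\fa=\bR$ then $M=0$.

Suppose $\fa$ is proper but not prime. Choose homogeneous $a,b \notin \fa$ with $a*b \in \fa$, and let $M' \subset M$ be the submodule of elements killed by $a$. Then $a$ kills $M'$ and $b$ kills $M/M'$. The inductive hypothesis applies to both, and the statement follows for $M$.

Suppose $\fa=\fp$ is prime. By Lemma~\ref{lem:lattice}, the image of $[M]$ in $\overline{G}$ is $\langle N \rangle$ for a finitely generated $E$-module $N$. If $L$ is not concentrated in degree $0$, this is zero by Lemma~\ref{lem:periodic}. Otherwise it is a combination of classes $\gamma_{Z,V}$ with $\fp_Z=\fp$, by Propositions~\ref{prop:generic} and~\ref{prop:cech}. The kernel of $G \to \overline{G}$ is spanned by classes to which the inductive hypothesis applies, and this finishes the proof.
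\end{proof}

\begin{corollary} \label{cor:span}
For a finitely generated $\bR$-module $M$, there is a finite expression
\begin{displaymath}
F_M=\sum_Z c_Z\, g_Z \Exp(h_Z), \qquad c_Z \in \Pi[p_k],
\end{displaymath}
in which only families with $\Ann(M) \subset \fp_Z$ occur. Conversely, any finite sum of this shape, over arbitrary families, is a $\Pi$-linear combination of Frobenius series of finitely generated $\bR$-modules.
\end{corollary}

\begin{proof}
The Frobenius series defines a $\Pi$-linear map on $G$, which takes $\gamma_{Z,V}$ to $F_{V^\sharp}F_Z$. By \eqref{eq:sharp}, the $\Pi$-span of the series $F_{V^\sharp}$ is the polynomial ring $\Pi[p_k]$ in all the $p_k$. Now apply Theorems~\ref{thm:taut} and~\ref{thm:groth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Existence, and the statement for $r=1$, follow from Corollary~\ref{cor:span} and Theorem~\ref{thm:taut}. For uniqueness, view all series as power series in $p_1$ over the domain $B=\bQ[[p_k \mid k>1]]((t))$. We have $\Omega \subset B[p_1]$, and $\Exp(h)$ is a unit of $B$ times $e^{h(t)p_1}$. In characteristic $0$, exponentials $e^{\beta p_1}$ with distinct $\beta \in B$ are linearly independent over $B[p_1]$.
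\end{proof}

\begin{remark}
Let $r=1$. The classes $\gamma_{Z,V}$ with $V$ simple span $G$, and by the uniqueness just proved their Frobenius series are linearly independent over $\Pi$. Hence $G$ is a free $\Pi$-module on the classes $[\bT(A/J) \otimes V^\sharp]$, with $J$ a homogeneous ideal of $K[x]$ and $V$ simple, and $F_M$ determines $[M] \in G$.
\end{remark}

\section{An automaton for characters} \label{s:automaton}

We begin with the character at the identity.

\begin{corollary} \label{cor:ordinary}
For a finitely generated $\bR$-module $M$, the series $\sum_n H_{M(n)}(t)s^n$ is an element of $\Pi[s]$ divided by a product of factors $1-sh(t)$ with $h \in \cH$.
\end{corollary}

\begin{proof}
Set $p_k=0$ for $k>1$ in Theorem~\ref{mainthm}. We find that $\sum_n H_{M(n)}(t)p_1^n/n!$ is a $\Pi$-linear combination of series $p_1^je^{hp_1}$ with $h \in \cH$. The linear substitution $p_1^n/n! \mapsto s^n$ takes $p_1^je^{hp_1}$ to $j!\,s^j/(1-sh)^{j+1}$.
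\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:automaton}]
The graded character of $M(n)$ at $\sigma$ is obtained from $F_M$ by applying $\prod_{i=1}^\ell (k_i\, \partial/\partial p_{k_i})$ and then setting every $p_k$ to zero. Linear combinations can be handled with block diagonal matrices. So it suffices to treat, in place of $F_M$, the product of $\Exp(h)$ with a monomial in the $p_k$ and $\theta_{a,b}$.

For a function $\phi$ on the non-negative integers, put
\begin{displaymath}
\omega(\phi)=\sum_k \frac{\phi(k)}{(1-t^k)^r} \cdot \frac{p_k}{k}.
\end{displaymath}
Each of $p_j$, $\theta_{a,b}$ and $\log \Exp(h)$ has the form $\omega(\phi)$, where $\phi$ satisfies a linear recurrence with constant coefficients in $\bQ(t)$. Indeed, $\phi$ has finite support in the first case, $\phi(k)=k^at^{bk}$ in the second, and $\phi(k)$ is the polynomial $(1-t)^rh(t)$ evaluated at $t^k$ in the third. Our series is thus $\omega(\phi_1) \cdots \omega(\phi_m)\exp(\omega(\phi_0))$ for linearly recurrent $\phi_0,\ldots,\phi_m$. This is the coefficient of $\epsilon_1 \cdots \epsilon_m$ in $\exp(\omega(\Phi))$, where $\Phi=\phi_0+\sum_j \epsilon_j\phi_j$ takes values in the finite dimensional algebra $\bQ(t)[\epsilon_1,\ldots,\epsilon_m]/(\epsilon_1^2,\ldots,\epsilon_m^2)$. Differentiating $\exp(\omega(\Phi))$ as above gives
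\begin{displaymath}
\frac{\Phi(k_1) \cdots \Phi(k_\ell)}{(1-t^{k_1})^r \cdots (1-t^{k_\ell})^r}.
\end{displaymath}

Regard $\Phi(k)$ as a matrix through the regular representation, so that the coefficient we want is a fixed matrix entry. The entries of $\Phi(k)$ are linearly recurrent in $k$. Using companion matrices, we can therefore write $\Phi(k)=\mathsf{U}\sX^k\mathsf{W}$, with $\sX$ square and $\mathsf{U}$ and $\mathsf{W}$ rectangular. Take $\sY=\mathsf{W}\mathsf{U}$, and let $\mathbf{u}$ and $\mathbf{v}$ be the appropriate row of $\mathsf{U}$ and column of $\mathsf{W}$.
\end{proof}

In the following examples, $M(n)=R_n/I_n$.

\begin{example} \label{ex:tensor}
Let $J \subset A$ be a homogeneous ideal such that $A/J$ has Hilbert series $h \ne 0$, and let $I$ be generated by a copy of $J$ in each column. Then $M=\bT(A/J)$, so $F_M=\Exp(h)$ and $\sum_n H_{M(n)}(t)s^n=1/(1-sh)$. The remaining series $\Exp(0)=1$ is that of the module $K$ placed in width zero.
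\end{example}

\begin{example}
Let $r=1$, and let $I$ be generated by the orbit of $x_{1,1}^2x_{1,2}-x_{1,1}x_{1,2}^2$. Two monomials are equal modulo $I$ exactly when they have the same support and degree. Summing over the possible supports gives
\begin{displaymath}
F_M=\Exp(1) \bigg( 1+\frac{\Exp(t)-1}{1-t} \bigg)=\frac{\Exp(1+t)-t\Exp(1)}{1-t}. \qedhere
\end{displaymath}
\end{example}

\begin{example} \label{ex:segre}
Let $r=2$, and let $I$ be generated by the $2 \times 2$ minors of $(x_{i,j})$. Then $M(n)_d$ is a sum of $d+1$ copies of $\operatorname{Sym}^d(K^n)$. With $h=1/(1-t)$, we obtain
\begin{displaymath}
F_M=\Big( 1+t\frac{d}{dt} \Big) \Exp(h)=(1+\theta_{1,1})\Exp(h).
\end{displaymath}
By uniqueness, there is no expression for $F_M$ with coefficients in $\Pi[p_k]$. To compare with \eqref{eq:RR}, take the family $Z=\mathbf{P}^1$ of ideals generated by a linear form, and let $\eta$ be the class of a point. Then $\cQ_d=\cO(d)$, so $u_1(t)=\eta t/(1-t)^2$ and $g_Z=\int_Z (1+\eta\theta_{1,1})(1+\eta)=1+\theta_{1,1}$.
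\end{example}

\section{Hilbert series of \texorpdfstring{$S_\infty$}{S-infinity}-modules} \label{s:stable}

We now pass to the limit $n \to \infty$. Each non-zero $h \in \cH$ has constant term $1$, so $\Exp(h-1)$ lies in $\Lambda[[t]]$, and not merely in $\widehat{\Lambda}[[t]]$.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Choose finitely many homogeneous elements $m_i$ whose orbits generate $M$, and choose $n_0$ so that the pointwise stabilizer of $[n_0]$ fixes them all. Let $\bM(n)$ be the $R_n$-span of the elements $\sigma m_i$, where $\sigma \in S_\infty$ and $\sigma([n_0]) \subset [n]$. The pointwise stabilizer of $[n]$ acts trivially on $\bM(n)$. An injection $[n] \to [n']$ therefore induces a map $\bM(n) \to \bM(n')$, through any permutation extending it. This makes $\bM$ a finitely generated $\bR$-module with union $M$. For each $d$, the FI-module $\bM_d$ over $K$ is finitely generated, since a monomial of degree $e$ involves at most $e$ columns. Its limit is $M_d$. By \eqref{eq:FI},
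\begin{displaymath}
F_{\bM}-H_M\Exp(1) \in \Lambda((t)).
\end{displaymath}
Write $F_{\bM}=\sum_h f_h\Exp(h)$ as in Theorem~\ref{mainthm}, and put $H'=\sum_{h \ne 0} f_h\Exp(h-1) \in \Lambda((t))$. Then $F_{\bM}-H'\Exp(1)=f_0$ also lies in $\Lambda((t))$. So each coefficient $c \in \Lambda$ of $H_M-H'$ satisfies $c\Exp(1) \in \Lambda$. As $e^{p_1}$ is not a rational function of $p_1$, this forces $c=0$. Thus $H_M=H'$.
\end{proof}

From now on $K$ has characteristic $0$. Let $I \ne R$ be a homogeneous $S_\infty$-stable ideal, and let $\bI \subset \bR$ be the ideal with $\bI(n)=I_n$. For $M=R/I$, the proof above applies with $\bM=\bR/\bI$, whose annihilator is $\bI$.

\begin{lemma} \label{lem:pieri}
The series $H^\lambda_{R/I}(t)$ is the coefficient of the Schur function $s_\lambda$ in the series obtained from $H_{R/I}$ by the substitution $p_k \mapsto p_k+1$.
\end{lemma}

\begin{proof}
Let $n$ be large. By Pieri's rule, the coefficient of $s_{(n-|\lambda|,\lambda)}$ in $s_\mu\Exp(1)$ is $1$ if $\mu/\lambda$ is a horizontal strip, and $0$ otherwise. By the branching rule, this is also the coefficient of $s_\lambda$ in $s_\mu(1,y_1,y_2,\ldots)$, which is the image of $s_\mu(y_1,y_2,\ldots)$ under $p_k \mapsto p_k+1$. The lemma now follows from \eqref{eq:FI}.
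\end{proof}

\begin{lemma} \label{lem:monotone}
For each $d$, the dimension of $(R_n/I_n)_d^{S_n}$ is a non-decreasing function of $n$.
\end{lemma}

\begin{proof}
Consider the FI-modules $N$ for which all the maps on coinvariants $N(n)_{S_n} \to N(n+1)_{S_{n+1}}$ are injective. Since coinvariants are exact, this class is closed under submodules and extensions. It contains $P(V)$ for a representation $V$ of $S_e$: the coinvariants vanish for $n<e$, and equal $V_{S_e}$ for $n \ge e$, with identity transition maps. Now take $N=(\bR/\bI)_d$. The map $N \to P^0$ of (F1) is injective in large widths. It is then injective in all widths, because the transition maps of $N$ are injective. So $N$ belongs to the class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isotypic}]
We introduce a fourth condition:
\begin{enumerate}
\item[(d)] The series $h_Z$ is a polynomial for every family $Z$ with $\bI \subset \fp_Z$.
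\end{enumerate}

Assume (a), and let $Z$ be a family with $\bI \subset \fp_Z$ and $h_Z \ne 0$. Let $L$ be its function field, and let $Q$ be the generic fiber of $\cQ$. The ring $Q^{\otimes_L n}$ is a quotient of $L \otimes R_n/I_n$, so the Krull dimensions satisfy $n\dim Q \le \dim R_n/I_n$ for all $n$. Hence $\dim Q=0$, and (d) holds.

Assume (d). By Corollary~\ref{cor:span}, Theorem~\ref{thm:taut}, and the proof of Theorem~\ref{thm:stable}, the series $H_{R/I}$ is a polynomial over $\Pi$ in the series
\begin{displaymath}
p_j, \qquad \sum_k k^{a-1}t^{bk}p_k, \qquad \Exp(t^b) \qquad (j,a,b \ge 1).
\end{displaymath}
The substitution $p_k \mapsto p_k+1$ adds $1$ to the first, adds $\sum_k k^{a-1}t^{bk} \in \Pi$ to the second, and divides the third by $1-t^b$. In each of the resulting series, the coefficient of every monomial in the $p_k$ lies in $\Pi$. This property is preserved by sums and products. Lemma~\ref{lem:pieri} now shows that $H^\lambda_{R/I}(t) \in \Pi$ for all $\lambda$. This proves (b), which contains (c) as a special case.

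Assume (c). The series $H^\emptyset_{R/I}(t)$ is bounded coefficientwise by the corresponding series for $I=0$, namely $\prod_{d \ge 1} (1-t^d)^{-\dim A_d}$. It therefore converges for $|t|<1$. By Lemma~\ref{lem:monotone}, for $0<t<1$ it is at least the Hilbert series of $(R_n/I_n)^{S_n}$, which has a pole of order $\dim R_n/I_n$ at $t=1$. Thus the order of the pole of the rational function $H^\emptyset_{R/I}(t)$ at $t=1$ bounds $\dim R_n/I_n$ for all $n$. This proves (a).

Finally, let $r=1$. The only family for which $h_Z$ is not a polynomial is the one given by $J=0$, and it has $\fp_Z=0$. So (d) holds whenever $I \ne 0$.
\end{proof}

The proof of Theorem~\ref{thm:groth} uses noetherian induction on annihilators and, unlike the method of \cite{KLS}, does not come with an algorithm. We do not know how to compute the elements $f_h$ from a finite presentation of $M$.

\end{document}
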